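\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\bigskip\noindent{\it #1}}

\begin{document}

\title{The optimal trade-off between memory and regret\\ in forecasting linear state space models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Gaussian state space model with unknown parameters, whose roots may lie on or near the unit circle. We ask how closely its Kalman filter can be matched by a forecaster that carries only $M$ bits from one observation to the next. We show that the minimax regret over $T$ periods is $1+\min\{\tau/M,\sqrt{T/M}\}$, up to factors polynomial in the dimensions and in logarithms. Here $1/\tau$ bounds the distance of the roots from the unit circle, and $\tau=\infty$ is allowed. The lower bound applies to every algorithm, and it holds already for stationary ARMA(2,2) processes with spectral density between 1 and 2. For the upper bound, we approximate the inverse covariance matrix by a separate banded matrix on each of a few frequency bands, locate the bands by a random scan, and average the resulting models. With unrestricted roots, polylogarithmic memory thus gives regret of order $\sqrt T$, while polylogarithmic regret requires nearly linear memory. Neither bound restricts computing time.

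\medskip
\noindent{\it JEL classification}: C22; C53

\medskip
\noindent{\bf KEY WORDS:} Banded inverse covariance matrix; Forecast memory; Kalman filter; Limited-memory inference; Minimax regret; Model averaging.
\end{abstract}

\section{Introduction}

This paper studies how much a forecaster must remember in order to learn a linear state space model. When the model is known, the Kalman filter computes the best forecast from a state of fixed dimension and discards the past. When the model is unknown, a forecaster incurs a regret, which is the excess of its cumulative loss over that of the Kalman filter. We consider forecasters that see the observations once, in order, and keep at most $M$ bits between periods. We prove that their minimax regret over $T$ periods is
\begin{equation}\label{rate}
1+\min\{\tau/M,\ \sqrt{T/M}\},
\end{equation}
up to factors polynomial in the dimensions and in logarithms, once $M$ exceeds one such factor. The roots of the model are required to be at distance at least $1/\tau$ from the unit circle. The choice $\tau=\infty$ admits unit roots in both the autoregressive and the moving average parts.

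For a fixed stable and invertible model, recursive methods with asymptotically logarithmic regret go back at least to Lai and Ying (1991). Finite sample guarantees are more recent. Kozdoba et al.\ (2019) approximated the Kalman predictor by a long autoregression. Ghai et al.\ (2020), Tsiamis and Pappas (2023) and Qian and Zheng (2025) obtained polylogarithmic regret in this way, even when the state equation has unit roots. In these results the number of lags and the constants grow with the forecast memory, that is, with the time the filter takes to forget an observation. Rashidinejad, Jiao and Russell (2020) removed this dependence for filters whose closed-loop matrix is diagonalizable with real eigenvalues. They used a small bank of fixed linear filters, in the spirit of Hazan, Singh and Zhang (2017). They also showed that with complex eigenvalues such a bank needs of the order of $T$ filters, even in dimension two, and they took this as a sign of an inherent difficulty. Lee (2022) asked for guarantees governed by the order of a system instead of its memory length, and gave them for impulse response estimation without process noise. Other formulations that allow complex eigenvalues are treated by Hazan et al.\ (2018), Marsden and Hazan (2026), Pai and Zheng (2026), and Ran-Milo, Assos and Hazan (2026). The last of these papers makes economy of memory an explicit goal.

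However, a lower bound for fixed filter banks says nothing about a method that adapts its filters to the data. Nor can the difficulty be purely statistical, since a Bayesian mixture over a fine grid of models has polylogarithmic regret wherever the roots are. To our knowledge, it has remained open whether a forecaster of small size can match this and, if not, what it can achieve. Formula \eqref{rate} answers both questions. The obstacle is real and applies to all algorithms: polylogarithmic regret requires about $\min\{\tau,T\}$ bits, even if the Kalman filter itself has only two states. On the other hand, polylogarithmic memory suffices for regret of order $\sqrt T$, uniformly over all root configurations.

Inference with finite memory has its own literature, beginning with work such as Hellman and Cover (1970). Trade-offs between memory and sample size for independent observations were proved by Shamir (2014), Steinhardt and Duchi (2015), Braverman et al.\ (2016), Raz (2016) and Dagan and Shamir (2018), among others. Our lower bound adapts Shamir's hide-and-seek argument to a spectral peak of a stationary process.

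The upper bound follows Cheng, Ing and Yu (2015) in working with the inverse covariance matrix. In a regression with time series errors, they replace the unknown inverse covariance matrix by a banded one with few parameters, use its quadratic form to compare candidate models, and average the candidates. Our construction resembles theirs in outline, but uses banded matrices differently. First, a single banded matrix is too crude when a root is close to the unit circle. We therefore allow a different banded matrix on each of a few frequency bands. Second, we exploit bandedness for a new purpose. It lets a Gaussian likelihood be updated from a short summary of the past, and we show that this property survives the division into frequency bands. The value of splitting one band can then be assessed with very little memory, so that nearly $M$ bands can be examined at a time.

Section 2 describes the model and states the lower bound. Section 3 introduces the approximating family and gives its accuracy and its memory requirement. Section 4 defines the forecaster and shows that it attains \eqref{rate}. Section 5 concludes, and the Appendix contains the proofs.

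\section{Forecasters with limited memory and a lower bound}

Let the observations $y_t\in\mathbb R^m$ and the hidden states $x_t\in\mathbb R^d$ obey
\begin{equation}\label{model}
x_{t+1}=Ax_t+Gv_t+w_t,\qquad y_t=Hx_t+v_t,\qquad t\ge1,
\end{equation}
where $x_1\sim N(\bar x,\Pi)$, $v_t\sim N(0,V)$ and $w_t\sim N(0,W)$ are mutually independent. We write $\|\cdot\|$ for the Euclidean and spectral norms, a prime for the transpose and a star for the conjugate transpose. The letter $C$ denotes a universal constant that may change from line to line. Throughout, $T\ge4$.

\hd{Assumption 1.} The eigenvalues of $A$ and of $A-GH$ have modulus at most one.

\hd{Assumption 2.} For some $\kappa\ge2$, the norms of $A,G,H,V,V^{-1},W,\Pi$ and $\bar x$ are at most $\kappa$.

\medskip
Taking $G=0$ gives the usual marginally stable model with independent state and observation noise. Taking $W=0$ gives vector ARMA models in innovation form. We assume neither stationarity, observability nor controllability. Put $R(z)=H(zI-A)^{-1}$, $\Psi(z)=I+R(z)G$, $\phi(z)=\det(zI-A)$, and
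\[
f(z)=\Psi(z)V\Psi(1/z)'+R(z)WR(1/z)',\qquad Q(z)=z^d\phi(z)\phi(1/z)f(z).
\]
For a stationary model, the restriction of $f$ to the unit circle is the spectral density, normalized without the factor $1/(2\pi)$. The function $Q$ is a matrix polynomial of degree at most $2d$, and $\det Q\not\equiv0$. Let $\cZ$ consist of the eigenvalues of $A$, the eigenvalues of $A-GH$ and the zeros of $\det Q$. We call these at most $4dm$ points the \emph{roots} of the model. For $1\le\tau\le\infty$, let $\mathcal M(d,m,\kappa,\tau)$ be the class of models that satisfy Assumptions 1 and 2 and whose roots are at distance at least $1/\tau$ from the unit circle.

An \emph{$M$-bit forecaster} has memory states $\sigma_t\in\{0,1\}^M$ with
\[
\sigma_1=\Phi_0(U_0),\qquad \sigma_{t+1}=\Phi_t(\sigma_t,y_t,U_t).
\]
The maps $\Phi_t$ are arbitrary measurable functions, and the $U_t$ are independent uniform variables, independent of the model. At time $t$ the forecaster issues a density $\hat p_t$, or a point $\hat y_t$, that depends only on $t$ and $\sigma_t$. Let $p_t$ be the conditional density of $y_t$ given $y_1,\dots,y_{t-1}$. It is the $N(\mu_t,S_t)$ density produced by the Kalman filter. With $\delta_t^2=(\hat y_t-\mu_t)'S_t^{-1}(\hat y_t-\mu_t)$, we measure performance by
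\[
\Reg_T=\sum_{t=1}^T\E\log\frac{p_t(y_t)}{\hat p_t(y_t)}=\sum_{t=1}^T\E\,\KL(p_t\|\hat p_t),
\qquad
\Err_T=\sum_{t=1}^T\E\min\{1,\delta_t^2\}.
\]
Ordinary squared error is treated in Corollary 2. By the next lemma, it is enough to bound $\Err_T$ from below and $\Reg_T$ from above.

\begin{lem}
Every $M$-bit density forecaster determines an $M$-bit point forecaster such that $\Err_T\le41\,\Reg_T$ for every model.
\end{lem}

From now on we write
\[
\cR=\min\{\tau/M,\ \sqrt{T/M}\}.
\]

\begin{thm}
There are universal constants $c_1,c_2>0$ with the following property. If $\cR\ge c_1\log T$, then every $M$-bit point forecaster satisfies
\[
\Err_T\ge c_2\,\cR/(\log T)^5
\]
for some model in $\mathcal M(2,1,2,\tau)$. The output of this model is a stationary {\rm ARMA(2,2)} process whose spectral density takes values in $[1,2]$.
\end{thm}

\hd{Remark 1.} The width bound of Rashidinejad, Jiao and Russell (2020) concerns linear combinations of filters fixed in advance. Theorem 1 also covers adaptively chosen filters, recursive likelihood methods and recurrent networks, provided that everything retained fits in $M$ bits. The hard models are stationary and well conditioned, so the obstacle does not come from unit roots or large observations.

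\hd{Remark 2.} The rate has a simple informal explanation. A spectral peak of width $1/n$ and moderate height improves the best forecast by about $1/n$ per period. It can sit at about $n$ places, and examining one place takes about $n$ periods. If only $M$ places can be examined together, the search lasts $n^2/M$ periods and costs $n/M$. The worst case has $n$ as large as the constraints $n\le\tau$ and $n^2/M\le T$ allow.

\section{Banded inverse covariance matrices on frequency bands}

Set $\lambda=dm\log(\kappa T)$, and let $L$ be any integer with $L\ge c_0\lambda$, where $c_0$ is a sufficiently large universal constant. In particular $m\le L/c_0$ and $\log T\le L/c_0$. Enlarging $T$ can only increase $\Reg_T$, so we take $T$ to be a power of two. This affects only constants. As shown in the Appendix, there is a universal $C_0\ge1$ such that
\begin{equation}\label{mom}
\sum_{t\le T}\E(\|x_t\|^2+\|y_t\|^2)\le e^{C_0\lambda}.
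\end{equation}

Fix $n\in\{2,4,\dots,T\}$. Consider a window of $n$ consecutive observations, relabeled $y_0,\dots,y_{n-1}$ and stacked in $Y\in\mathbb R^{nm}$. Define
\[
z_j=e^{\pi\ii(2j+1)/n},\qquad \tilde y_j=\sqrt{2/n}\sum_{t=0}^{n-1}z_j^{-t}y_t,\qquad 0\le j<n/2 .
\]
The map $Y\mapsto(\tilde y_j)$ is a real-linear isometry onto $\mathbb C^{mn/2}$, and we use it to identify the two spaces. A \emph{band} is a dyadic subinterval $J$ of $\{0,\dots,n/2-1\}$, and $\tilde Y_J=(\tilde y_j)_{j\in J}$. A band is \emph{splittable} if it is not a singleton. Let $\cF$ be a set of splittable bands that contains all ancestors of its members. Bisecting exactly the bands in $\cF$ produces a partition $\cP(\cF)$ into $|\cF|+1$ bands.

On a band $J$ we consider the Hermitian matrices $\Omega$ whose $m\times m$ blocks have the form
\begin{equation}\label{family}
\Omega_{jk}=1_{\{j=k\}}\,g(z_j)+\sum_{|a|,|b|\le L}h_{ab}\,z_j^a\bar z_k^b,\qquad g(z)=\sum_{|a|\le L}g_az^a,\qquad j,k\in J,
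\end{equation}
with complex matrix coefficients $g_a$ and $h_{ab}$. In the time domain, the first term is a matrix of bandwidth $L$ seen through a band-pass filter. The second term has low rank and absorbs end effects. These matrices form a real linear space of dimension at most $5m^2L^2$. Let $\mathcal K_J$ be the set of those with eigenvalues in $[e^{-L},e^L]$ and with a representation \eqref{family} in which $\|g(z_j)\|\le e^L$ for all $j\in J$. Each $\Omega\in\mathcal K_J$ defines the normal density
\[
\varphi_\Omega(\tilde Y_J)=(2\pi)^{-m|J|}\det(\Omega)\exp(-\tilde Y_J^*\Omega\tilde Y_J/2).
\]
Let $\mathcal N_J$ be a maximal $e^{-3L}$-separated subset of $\mathcal K_J$ in the spectral norm. Comparing volumes gives $\log|\mathcal N_J|\le25m^2L^3\le L^5-1$. We average over this set within each band and multiply across the bands of a partition $\cP$:
\begin{equation}\label{mix}
q_J=\frac1{|\mathcal N_J|}\sum_{\Omega\in\mathcal N_J}\varphi_\Omega,\qquad q_{\cP}(Y)=\prod_{J\in\cP}q_J(\tilde Y_J).
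\end{equation}
The gain from splitting $J$ into its halves $J_1$ and $J_2$ is
\begin{equation}\label{gain}
\Delta_J=\log q_{J_1}(\tilde Y_{J_1})+\log q_{J_2}(\tilde Y_{J_2})-\log q_J(\tilde Y_J).
\end{equation}

Write $z_J=z_{\min J}$ and $\varrho_J=2\pi|J|/n$. Call $J$ \emph{regular} if $z_J$ is at distance at least $4\varrho_J$ from $\cZ$. Let $\mathcal I_n$ be the set of splittable bands that are not regular. The forecaster does not know this set.

\begin{lem}
The halves of a regular band are regular, and $|\mathcal I_n|\le156\lambda$. If $J\in\mathcal I_n$, there are at most $\min\{n,13\tau\}$ bands of the same size as $J$.
\end{lem}

Let $P_x$ be the law of $Y$ when the state at the start of the window is $x$. The next theorem shows that few bands are needed to approximate $P_x$.

\begin{thm}
Suppose Assumptions {\rm 1} and {\rm 2} hold. Let $\cP$ be a partition into at most $160\lambda$ bands, each of which is regular or a singleton. Then there are $\Omega_J\in\mathcal K_J$, $J\in\cP$, such that
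\[
\KL\Big(P_x\,\Big\|\prod_{J\in\cP}\varphi_{\Omega_J}\Big)\le L^4\qquad\text{whenever }\|x\|\le e^{C_0\lambda}.
\]
\end{thm}

The density $q_\cP$ is defined through the Fourier transform of the whole window. Nevertheless, it can be evaluated sequentially with little memory.

\begin{thm}
Let $\cP$ have at most $L$ bands. There is a deterministic procedure with at most $CL^6$ bits of memory, called the \emph{tracker} of $\cP$, that works as follows. It reads $y_0,\dots,y_{n-1}$ in order, issues a positive density $\hat q_t$ before reading $y_t$, and returns a number $\hat\ell$ at the end. If $\max_t\|y_t\|^2\le e^L/T$, then
\[
\Big|\sum_{t=0}^{n-1}\log\hat q_t(y_t)-\log q_\cP(Y)\Big|\le\frac12,\qquad |\hat\ell-\log q_\cP(Y)|\le\frac12 .
\]
\end{thm}

\hd{Remark 3.} A single autoregression of short order cannot achieve the accuracy in Theorem 2. For $y_t=v_t-v_{t-1}$ with unit noise variance, the best predictor based on $k$ lags has mean squared error $1+1/(k+1)$. Its excess loss over a window of length $n\gg k$ is of order $n/k$. The bound in Theorem 2 is polylogarithmic in $n$.

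\hd{Remark 4.} Several ingredients of these two theorems are borrowed. The exact form of the end effect in the Fourier transform is due to Pintelon, Schoukens and Vandersteen (1997). Its removal by local polynomials appears in Schoukens et al.\ (2009). Geometric refinement toward a singularity is familiar from rational approximation (Newman, 1964). The low rank expansion in the proof of Theorem 3 is that of the fast multipole method (Greengard and Rokhlin, 1987).

\section{Optimality of the scanning model averaging forecaster}

Suppose $M\ge L^8$, and put $B=\lfloor M/L^8\rfloor$. For each $n\in\{2,4,\dots,T\}$, cut $\{1,\dots,T\}$ into consecutive windows of length $n$, and maintain a set $\cF_n$ of splittable bands, initially empty. The \emph{scanning model averaging} (SMA) forecaster carries out (S1)--(S3) for all $n$ in parallel and combines the results in (S4).

\begin{description}
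\item[(S1)] During each window of length $n$, run the tracker of $\cP(\cF_n)$. Denote its density for time $t$ by $\hat q_{t,n}$.

\item[(S2)] At the start of each window, and for each size of splittable band, draw $B$ distinct bands of that size uniformly at random, or take all of them if there are fewer than $B$. For each drawn band $J$ run two trackers. The first belongs to the partition obtained by splitting the proper ancestors of $J$, and the second to the partition in which $J$ is split as well. The second output minus the first is an estimate $\hat\Delta_J$ of \eqref{gain}.

\item[(S3)] At the end of the window, add to $\cF_n$ every drawn band with $\hat\Delta_J>3L^5+1$, together with its ancestors. If this would give $|\cF_n|\ge L$, leave $\cF_n$ unchanged.

\item[(S4)] Let $\hat q_{t,1}$ be the $N(0,e^LI)$ density, so that there are $K=1+\log_2T$ candidates $\hat q_{t,n}$. Issue $\hat p_t=\sum_n\pi_{t,n}\hat q_{t,n}$, where $\pi_{1,n}=1/K$ and
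\[
\pi_{t+1,n}=\frac1{KT}\Big\{1+\Big\lfloor K(T-1)\,\pi_{t,n}\frac{\hat q_{t,n}(y_t)}{\hat p_t(y_t)}\Big\rfloor\Big\}.
\]
These numbers sum to at most one, and any deficit is added to $\pi_{t+1,1}$.
\end{description}

Step (S4) is a rounded version of the fixed share rule of Herbster and Warmuth (1998). The forecaster depends on $T$, $m$, $M$ and $L$, but not on $\tau$.

\begin{thm}
Let $L\ge c_0dm\log(\kappa T)$ and $M\ge L^8$. The {\rm SMA} forecaster uses at most $M$ bits. For every $\tau\in[1,\infty]$ and every model in $\mathcal M(d,m,\kappa,\tau)$, it satisfies
\[
\Reg_T\le L^{16}\big(1+\min\{\tau/M,\sqrt{T/M}\}\big).
\]
\end{thm}

Together, Theorems 1 and 4 give the rate announced in \eqref{rate}.

\begin{cor}
Let $d\ge2$, $L=\lceil c_0dm\log(\kappa T)\rceil$ and $M\ge L^8$. For a universal $c>0$,
\[
\frac{c\,(1+\cR)}{(\log T)^5}\ \le\ \inf\ \sup_{\mathcal M(d,m,\kappa,\tau)}\Reg_T\ \le\ 41L^{16}(1+\cR),
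\]
where the infimum is over all $M$-bit forecasters. The same bounds hold for $\Err_T$.
\end{cor}

\begin{cor}
Under the conditions of Theorem {\rm 4}, there is an $M$-bit point forecaster such that
\[
\sum_{t=1}^T\E\big(\|y_t-\hat y_t\|^2-\|y_t-\mu_t\|^2\big)\le C\kappa L^{17}(1+\cR)
\]
for every model in $\mathcal M(d,m,\kappa,\tau)$ with $\max_{t\le T}\E\|y_t\|^2\le\kappa$. The lower bound of Theorem {\rm 1} holds for this regret as well.
\end{cor}

\hd{Remark 5.} A predictor that stores its lags explicitly has at most $M$ of them. In the example of Remark 3, a fixed predictor of this kind has regret of order at least $T/M$ when $M$ is much smaller than $T$. Theorem 4 improves this to $\sqrt{T/M}$. The improvement comes from reusing the memory: a band that shows no gain leaves nothing to be stored.

\hd{Remark 6.} For fixed $\tau$, the bound in Theorem 4 is polylogarithmic in $T$, in agreement with the results cited in Section 1. Theorem 1 shows that a constant growing with the forecast memory, as in those results, is unavoidable for any forecaster whose size is much smaller than $\tau$.

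\section{Concluding remarks}

We have determined how the regret against the Kalman filter depends on the memory of the forecaster, the horizon and the distance of the roots from the unit circle. The cost of limited memory is the cost of searching the frequency axis, and a random scan over banded approximations performs this search at the optimal rate.

Several questions are left open. Our measure of memory is the number of bits kept between observations, and we do not bound the time or the scratch space of one update. The average \eqref{mix} and the covering argument behind Theorem 3 are not computationally efficient as they stand. The powers of $L$ have not been optimized, and the exact dependence on $d$ and $m$ is not settled. Finally, we have not treated non-Gaussian noise, exogenous inputs, or untruncated squared error for models whose variance grows with time.

\bigskip
\renewcommand{\theequation}{A.\arabic{equation}}
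\setcounter{equation}{0}
\centerline{\bf\large APPENDIX}

\pf{Proof of Lemma 1.}
For each $t$ and each memory state, choose a nondegenerate law $N(\hat y_t,\hat S_t)$ whose total variation distance from $\hat p_t$ is at most twice the infimum over all such laws. This is possible because the infimum vanishes only when $\hat p_t$ is normal. The chosen law is within $3\TV(p_t,\hat p_t)$ of $p_t$. If $\delta_t>0$, the half-space $\{y:(\hat y_t-\mu_t)'S_t^{-1}(y-\hat y_t)\le0\}$ has probability $1/2$ under the chosen law. Under $p_t$ its probability is $P\{N(0,1)\le\delta_t\}\ge1/2+\min\{1,\delta_t\}/3$. Hence $\min\{1,\delta_t\}\le9\TV(p_t,\hat p_t)$, and Pinsker's inequality finishes the proof. \hfill$\Box$

\pf{Proof of Theorem 1.}
We take $c_1$ large, which forces $T$ and the integer $n$ below to be large. Put
\[
n=\lfloor M\cR/2\rfloor,\qquad r=1-1/n,\qquad \theta=1/(23\log T),\qquad a=\theta/\sqrt n .
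\]
Let $\zeta_t$ be a complex process whose real and imaginary parts are independent stationary Gaussian AR(1) processes with autocovariance $a^2r^{|k|}$. For each integer $j$ with $0<j<n/2$, put $\omega_j=2\pi j/n$ and
\[
s_t^{(j)}=\mathrm{Re}(e^{\ii\omega_jt}\zeta_t),\qquad y_t=s^{(j)}_t+v_t,\qquad v_t\sim N(0,1).
\]
There are at least $n/4$ such $j$. Each gives a model \eqref{model} with $d=2$, $G=0$ and $H=(1,0)$, in which $A$ is $r$ times a rotation. Its spectral density is $f(z)=1+a^2\sum_{k\in\mathbb Z}r^{|k|}\cos(\omega_jk)z^k$, which lies in $[1,2]$ on the unit circle. On the annulus $\sqrt r\le|z|\le1/\sqrt r$ we have $|f-1|\le2a^2/(1-\sqrt r)\le4\theta^2<1$. So the annulus contains no root, and the roots are at distance at least $1/(2n)\ge1/\tau$ from the unit circle. Thus the model belongs to $\mathcal M(2,1,2,\tau)$, and $1\le S_t\le2$.

We draw $j$ uniformly and bound the average of $\Err_T$. By conditioning on the $U_t$, we may assume that the forecaster is deterministic.

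\medskip
{\it Step 1: the size of the Kalman forecast.} Fix $j$ and $t>n$, and let $\xi=\sum_{k=1}^n\cos(\omega_jk)y_{t-k}$. Since $\sum_{k=1}^n\cos^2(\omega_jk)=n/2$, $r^n\ge1/4$ and $f\le2$, we have $\E s_t^{(j)}\xi\ge\theta^2/8$ and $\E\xi^2\le n$. The forecast $\mu_t$ is the conditional mean of $s_t^{(j)}$, so $\E\mu_t\xi=\E s_t^{(j)}\xi$ and $\E\mu_t^2\ge\theta^4/(64n)$. As $\mu_t$ is centered normal,
\begin{equation}\label{mu}
\E|\mu_t|\ge a\theta/11,\qquad \E\mu_t^2\le a^2 .
\end{equation}

{\it Step 2: the memory state carries little information.} Let $P_0$ be the law under which the $y_t$ are independent $N(0,1)$. Outside an event of probability at most $T^{-7}$, we have $\max_{t\le T}|\zeta_t|\le4a\sqrt{\log T}$. Fix such a path $\zeta$. Let $P_j$ be the conditional law of the observations given $j$ and $\zeta$, and put $\beta=4\theta\sqrt{\log T}$. Note that $\beta^2\le1/(32\log T)$.

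Fix $t\le T$ and cut $\{1,\dots,t-1\}$ into $k_t=\lceil(t-1)/n\rceil$ consecutive blocks of length at most $n$. Consider one block. Let $Y$ be its observations, let $s_j$ be the restriction of $s^{(j)}$ to it, and let $\mathbf S$ be the matrix with columns $s_j$. Parseval's identity over a period of length $n$ gives $\|\mathbf S\|\le\sqrt n\max_{u\le T}|\zeta_u|\le\beta$.

Let $[\cdot]$ denote clipping to $[-1,1]$, and define
\[
\ell_j(Y)=e^{[s_j'Y]}\big/\E_0e^{[s_j'Y]} .
\]
The denominator lies in $[1,e]$, by symmetry and Jensen's inequality. Hence $e^{-2}\le\ell_j\le e$, and $\ell_j$ is an $e$-Lipschitz function of $s_j'Y$. Let $\bar P_j$ be the law under which the blocks are independent and each has density $\ell_j$ with respect to $P_0$. On one block, $P_j$ and $\bar P_j$ have the same conditional law given $|s_j'Y|\le1$. The complementary event has probability at most $6e^{-1/(8\beta^2)}\le6T^{-4}$ under either law. Therefore
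\begin{equation}\label{tv}
\TV(P_j,\bar P_j)\le6T^{-3}.
\end{equation}

Fix the memory state at the start of the block. The state at its end is then a function $\sigma(Y)$ with at most $2^M$ values. For a value $w$ with $p_w=P_0(\sigma=w)>0$, put $r_j(w)=\E_0(\ell_j\mid\sigma=w)=\bar P_j(\sigma=w)/p_w$. For a unit vector $\alpha$, the function $F=\sum_j\alpha_j(\ell_j-1)$ has mean zero under $P_0$ and is $e\beta$-Lipschitz in $Y$. A centered $b$-Lipschitz function $F$ of a standard normal vector satisfies $\E e^{uF}\le e^{u^2b^2/2}$ (Boucheron, Lugosi and Massart, 2013, Theorem 5.5). By Jensen's inequality, for $u>0$,
\[
u\,\E_0(F\mid\sigma=w)\le\log(1/p_w)+u^2e^2\beta^2/2 .
\]
Optimizing over $u$ and $\alpha$ gives $\sum_j\{r_j(w)-1\}^2\le2e^2\beta^2\log(1/p_w)$. For $x\ge e^{-2}$ we have $x-1-\log x\le e^2(x-1)^2/2$, and the entropy of $\sigma$ is at most $M$. Writing $P^\sigma$ for the law of $\sigma$ under $P$, we obtain
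\[
\sum_j\KL(P_0^\sigma\|\bar P_j^\sigma)=\sum_wp_w\sum_j\{r_j(w)-1-\log r_j(w)\}\le e^4\beta^2M .
\]
The states at the ends of the blocks form a Markov chain under $P_0$ and under $\bar P_j$. In the chain rule for $\KL(P_0\|\bar P_j)$, all expectations are taken under $P_0$, which does not depend on $j$. It follows that
\begin{equation}\label{info}
\sum_j\KL(P_0^{\sigma_t}\|\bar P_j^{\sigma_t})\le k_te^4\beta^2M .
\end{equation}

Let $\mathbb P$ be the joint law of $(j,\zeta,\sigma_t)$. Let $\mathbb Q$ have the same marginal for $(j,\zeta)$, with $\sigma_t$ independent of $(j,\zeta)$ and distributed as under $P_0$. The squared Hellinger distance $h^2=\int(\sqrt{d\mathbb P}-\sqrt{d\mathbb Q})^2$ is the average of the conditional ones. Each of these is at most the corresponding divergence, and at most twice the total variation distance. So \eqref{tv}, \eqref{info} and the triangle inequality give
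\[
h^2\le8e^4k_t\beta^2M/n+26T^{-3}=128e^4\theta^2k_tM(\log T)/n+26T^{-3}.
\]
Put $k^*=\lfloor c_3n/(M\log T)\rfloor$ for a small universal $c_3\in(0,1)$. Then $k^*n\le n^2/M\le T$, and $h\le\theta/100$ for all $t\le k^*n$. If $c_1$ is large, then also $k^*-1\ge\cR/(C\log T)$.

\medskip
{\it Step 3: conclusion.} Let $n<t\le k^*n$, and let $\epsilon_t\in\{-1,1\}$ be the sign of $\hat y_t$. Under $\mathbb Q$ the product $\epsilon_ts_t^{(j)}$ has mean zero, and its second moment is $a^2$ under both laws. By the Cauchy--Schwarz inequality its mean under $\mathbb P$ is at most $2ah\le a\theta/50$. Since $\epsilon_t$ is a function of past observations, this mean equals $\E\epsilon_t\mu_t$. Hence \eqref{mu} gives
\[
\E(|\mu_t|-\epsilon_t\mu_t)\ge a\theta/15 .
\]
The variable on the left vanishes if $\epsilon_t\mu_t\ge0$. Otherwise it equals $2|\mu_t|$, and then $|\mu_t|\le|\hat y_t-\mu_t|$. In either case it is at most $2\min\{1,|\hat y_t-\mu_t|\}+2\mu_t^2$. For $n\ge3600$ we get $\E\min\{1,|\hat y_t-\mu_t|\}\ge a\theta/30-a^2\ge a\theta/60$. Jensen's inequality and $S_t\le2$ now yield $\E\min\{1,\delta_t^2\}\ge\theta^4/(7200n)$. Summing over $t$, the average of $\Err_T$ is at least $(k^*-1)\theta^4/7200\ge c_2\cR/(\log T)^5$. This remains true after averaging over the $U_t$, so some $j$ attains the bound. \hfill$\Box$

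\pf{Proof of Lemma 2.}
Every $z_j$ with $j\in J$ is within $\varrho_J$ of $z_J$. If $J$ is regular, these points are at distance at least $3\varrho_J$ from $\cZ$, so both halves are regular. For bands of a given size, the points $z_J$ have angular spacing $\varrho=\varrho_J$. Those within $4\varrho$ of one root are within angle $4\pi\varrho$ of each other, so there are at most $27$ of them. Thus $|\mathcal I_n|\le27\cdot4dm\log_2n\le156\lambda$. Finally, $J\in\mathcal I_n$ implies $1/\tau<4\varrho_J$, which gives $n/(2|J|)<4\pi\tau$. \hfill$\Box$

\bigskip
The proof of Theorem 2 uses some crude bounds and one lemma. Call a quantity \emph{moderate} if it is at most $e^{C\lambda}$. Let $F$ be $A$ or $A-GH$. In Schur form, $F$ is the sum of a diagonal matrix of norm at most one and a strictly triangular matrix of norm at most $3\kappa^2$. A product of such factors vanishes if $d$ of them are strictly triangular. Hence
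\[
\|F^t\|\le\sum_{k<d}(3\kappa^2T)^k\quad(t\le T),\qquad \|(zI-F)^{-1}\|\le T\sum_{k<d}(3\kappa^2T)^k,
\]
where $z$ is any point at distance at least $1/T$ from the eigenvalues of $F$. Both bounds are moderate. This proves \eqref{mom} and has two further consequences.

First, let $\Sigma$ be the covariance matrix of $P_x$, which does not depend on $x$. When the initial state and the $w_t$ vanish, the $v_t$ are recovered from the $y_t$ through $x_{t+1}=(A-GH)x_t+Gy_t$ and $v_t=y_t-Hx_t$. This map has moderate norm, so $\|\Sigma^{-1}\|$ is moderate. Second, $\Psi(z)^{-1}=I-H(zI-A+GH)^{-1}G$, and $f\succeq\Psi V\Psi^*$ on the unit circle. So $\|R(z_j)\|$, $\|f(z_j)\|$ and $\|f(z_j)^{-1}\|$ are moderate whenever $j$ belongs to a regular band.

\begin{lem}
Let $D$ be a polynomial of degree at most $q$ with no zero in $|z-z_*|<4\varrho$. For every $k$ there is a polynomial $\psi$ of degree at most $k$ such that $|\psi(z)D(z)-1|\le3^q2^{-k}$ for $|z-z_*|\le\varrho$.
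\end{lem}

\noindent{\it Proof.}
The function $D(z_*)/D(z)$ is a product of at most $q$ factors $\{1-(z-z_*)/(b-z_*)\}^{-1}$, where $b$ runs over the zeros. It is therefore bounded by $2^q$ on $|z-z_*|\le2\varrho$. By Cauchy's estimates, its Taylor polynomial of degree $k$ has error at most $2^{q-k}$ on $|z-z_*|\le\varrho$. On this smaller disc $|D(z)/D(z_*)|\le(5/4)^q$. Let $\psi$ be the Taylor polynomial divided by $D(z_*)$. \hfill$\Box$

\pf{Proof of Theorem 2.}
Hermitian matrices are regarded here as symmetric operators on $\mathbb R^{nm}$, and traces and determinants are taken in that sense. Put $\varepsilon=e^{-C_1\lambda}$. The universal constant $C_1$ is chosen larger than the exponents of all the moderate bounds below, none of which depends on it. The constant $c_0$ is chosen after $C_1$.

Label the states of the window $x_0=x,x_1,\dots,x_n$. Transforming the state equation and using $z_j^n=-1$ gives
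\[
(z_jI-A)\tilde x_j=G\tilde v_j+\tilde w_j+\sqrt{2/n}\,z_j(x_0+x_n).
\]
If $j$ lies in a splittable band of $\cP$, which is regular by hypothesis, then $\tilde y_j=e_j+r_j$ with
\begin{equation}\label{dec}
e_j=\Psi(z_j)\tilde v_j+R(z_j)\tilde w_j,\qquad r_j=\sqrt{2/n}\,z_jR(z_j)(x_0+x_n).
\end{equation}
In this case put $f_j=f(z_j)$. If $\{j\}\in\cP$, put $e_j=\tilde v_j$, $r_j=\tilde y_j-\tilde v_j$ and $f_j=V$. Then $Y=\mathbf e+\mathbf r$. The vector $\mathbf e$ is centered, with covariance operator $\mathbf F=\mathrm{diag}(f_j)$. The vector $\mathbf r$ lies in a fixed real subspace $\mathcal V$ of dimension at most $d+2m|\cP|$. The quantities $\E\|\mathbf r\|^2$ and $\E\|x_0+x_n\|^2$ are moderate.

Let $k=\lceil\log_2(3^{2dm}/\varepsilon)\rceil$ and $p=k+2dm$, so that $p\le C\lambda$ and $2p\le L$. Consider a splittable band $J\in\cP$. We have $f^{-1}=N/\det Q$, where $N(z)=z^d\phi(z)\phi(1/z)\,\mathrm{adj}\,Q(z)$, and both $N$ and $\det Q$ have degree at most $2dm$. Apply Lemma 3 to $\det Q$ with $z_*=z_J$ and $\varrho=\varrho_J$. Let $g$ be the Hermitian part of $\psi N$ on the unit circle. It is a trigonometric polynomial of degree at most $p$, and
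\begin{equation}\label{chi}
g(z_j)=\chi_jf_j^{-1},\qquad \chi_j\in[1-\varepsilon,1+\varepsilon],\qquad j\in J .
\end{equation}
On a singleton band take $g=V^{-1}$, so that \eqref{chi} again holds. Let $\mathbf G$ be the block diagonal operator with blocks $g(z_j)$.

Let $\mathcal U_J$ be the space of vectors $(u(z_j))_{j\in J}$, where $u$ is a $\mathbb C^m$-valued polynomial of degree at most $p$. Put $\mathcal U=\bigoplus_J\mathcal U_J$. Its real dimension is at most $2m(p+1)|\cP|\le Cm\lambda^2$. On a singleton band, $\mathcal U_J$ is the whole space. On any other band, $z\phi(z)R(z)$ is a polynomial of degree at most $d$, and we may apply Lemma 3 to $\phi$. Together with \eqref{dec}, this gives
\begin{equation}\label{dist}
\mathrm{dist}(\mathbf r,\mathcal U)\le\varepsilon e^{C\lambda}\|x_0+x_n\| .
\end{equation}

Let $\mathbf P$ be the orthogonal projection onto $\mathbf G^{1/2}\mathcal U$, and define
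\[
\Theta=\mathbf G^{1/2}\{I-(1-\varepsilon)\mathbf P\}\mathbf G^{1/2}.
\]
This operator is block diagonal over $\cP$. If the columns of $U_J$ form a basis of $\mathcal U_J$, its block on $J$ is
\[
\Omega_J=\mathbf G_J-(1-\varepsilon)\,\mathbf G_JU_J(U_J^*\mathbf G_JU_J)^{-1}U_J^*\mathbf G_J .
\]
The columns of $\mathbf G_JU_J$ are values of trigonometric polynomials of degree at most $2p\le L$, so $\Omega_J$ has the form \eqref{family}. Moreover $\varepsilon\mathbf G\preceq\Theta\preceq\mathbf G$, and $\|\mathbf G\|$ and $\|\mathbf G^{-1}\|$ are moderate. Hence $\Omega_J\in\mathcal K_J$.

Twice the divergence in the theorem equals $\E Y'\Theta Y-nm-\log\det(\Theta\Sigma)$. By \eqref{chi} and \eqref{dist},
\[
\E\,\mathbf e'\Theta\mathbf e\le\mathrm{tr}(\mathbf G\mathbf F)\le(1+\varepsilon)nm,\qquad
\E\,\mathbf r'\Theta\mathbf r\le\|\mathbf G\|\,\E\{\mathrm{dist}(\mathbf r,\mathcal U)^2+\varepsilon\|\mathbf r\|^2\}\le\varepsilon e^{C\lambda}.
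\]
For large $C_1$, Minkowski's inequality gives $\E Y'\Theta Y\le nm+1$. Next,
\[
\log\det(\Theta\Sigma)=\log\det(\mathbf G^{1/2}\Sigma\mathbf G^{1/2})-C_1\lambda\dim\mathcal U .
\]
If $b\perp\mathcal V$, then $b'Y=b'\mathbf e$ and so $b'\Sigma b=b'\mathbf Fb$. By \eqref{chi} and the Courant--Fischer theorem, at most $\dim\mathcal V$ eigenvalues of $\mathbf G^{1/2}\Sigma\mathbf G^{1/2}$ are below $1-\varepsilon$. All its eigenvalues are at least $e^{-C\lambda}$. Twice the divergence is therefore at most
\[
1+2\varepsilon nm+C\lambda\dim\mathcal V+C_1\lambda\dim\mathcal U\le Cm\lambda^3\le L^4 .
\]
This proves the theorem. \hfill$\Box$

\pf{Proof of Theorem 3.}
Each choice of $\Omega_J\in\mathcal K_J$, $J\in\cP$, defines a real symmetric matrix $\Theta$ through $Y'\Theta Y=\sum_J\tilde Y_J^*\Omega_J\tilde Y_J$. These matrices have eigenvalues in $[e^{-L},e^L]$ and lie in a linear space $\mathbb L$ of dimension at most $5m^2L^3\le L^5$. The density $q_\cP$ is an average of $N(0,\Theta^{-1})$ densities. Fix $1\le t\le n$. The subscripts $\mathrm p$ and $\mathrm f$ refer to the past $0,\dots,t-1$ and the future $t,\dots,n-1$.

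\medskip
{\it Step 1: the past acts on the future through few coordinates.} We claim that there is a subspace $E_t\subset\mathbb R^{tm}$ of dimension at most $L^5$ such that, for all these $\Theta$,
\begin{equation}\label{rank}
\|\Theta_{\mathrm{fp}}u\|\le e^{-10L}\|u\|\qquad\text{whenever }u\perp E_t .
\end{equation}
There is nothing to prove if $t=n$. Otherwise we list linear conditions on $u=(y_0,\dots,y_{t-1})$ that imply \eqref{rank}. Fix a band $J=\{j_0,\dots,j_1-1\}$. The second term of \eqref{family} contributes nothing if the transform of $(u,0)$ satisfies $\sum_{k\in J}\bar z_k^b\tilde y_k=0$ for $|b|\le L$. These are $2L+1$ conditions with values in $\mathbb C^m$.

For the first term, replace $z^Lg(z)$ by its Lagrange interpolant at the first $\min\{|J|,2L+1\}$ nodes of $J$. This does not change its values on $J$. The nodes are at least $4/n$ apart, so we may assume
\[
\sum_a\|g_a\|\le(2L+1)n^{2L}e^L\le e^{L^2}.
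\]
The contribution of this term to block $t'$ of $\Theta_{\mathrm{fp}}u$ is the real part of $\sum_ag_a\xi(t'+a)$, where
\[
\xi(l)=\sum_{s<t}D_J(l-s)y_s,\qquad D_J(k)=\frac2n\sum_{j\in J}z_j^k .
\]
The argument $l=t'+a$ ranges over $[t-L,n-1+L]$. We impose $\xi(l)=0$ for the $2L$ values outside $[t,n-1]$. For $l\in[t,n-1]$ and $\eta=e^{2\pi\ii/n}$, summing the geometric series gives
\[
D_J(l-s)=\frac2n\big(z_{j_0}^{l-s}-z_{j_1}^{l-s}\big)\frac{\eta^s}{\eta^s-\eta^l}.
\]
Put $h(l)=\min\{l-t+1,n-l\}\le n/2$. Then $|\eta^s-\eta^l|\ge4h(l)/n$ for all $s<t$. The values $l$ with $2^i\le h(l)<2^{i+1}$ are covered by two runs of at most $2^i$ consecutive integers. Cut each run into at most four groups of at most $\lceil2^i/4\rceil$ consecutive integers. This gives at most $8\log_2n$ groups in all. Choose a point $l_*$ in each group. For $l$ in that group and $s<t$, we have $|\eta^l-\eta^{l_*}|\le|\eta^s-\eta^{l_*}|/2$. Hence
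\[
\frac1{\eta^s-\eta^l}=\sum_{k<2L^2}\frac{(\eta^l-\eta^{l_*})^k}{(\eta^s-\eta^{l_*})^{k+1}}+\text{remainder},\qquad|\text{remainder}|\le\frac n2\,4^{-L^2}.
\]
For each group, each $k<2L^2$ and each $z\in\{z_{j_0},z_{j_1}\}$, we impose
\[
\sum_{s<t}z^{-s}\eta^s(\eta^s-\eta^{l_*})^{-k-1}y_s=0 .
\]
Then $\|\xi(l)\|\le2\sqrt n\,4^{-L^2}\|u\|$ for all $l$. Summing over the bands,
\[
\|\Theta_{\mathrm{fp}}u\|\le2nLe^{L^2}4^{-L^2}\|u\|\le e^{-10L}\|u\| .
\]
The conditions do not depend on $\Theta$, and they amount to at most $CmL^3\log T\le L^5$ real equations. This proves \eqref{rank}.

\medskip
{\it Step 2: covering the set of pasts.} Call a sequence \emph{bounded} if all its terms satisfy $\|y_s\|^2\le e^L/T$. Write $q_\cP(u)$ also for the marginal density of an initial segment $u$. For bounded $u$ and $\bar u$ of length $t$, define the pseudometric
\[
\rho_t(u,\bar u)=\sup_v|\log q_\cP(u,v)-\log q_\cP(\bar u,v)|,
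\]
where $v$ runs over bounded continuations of lengths $0,\dots,n-t$. Let the subscript $w$ refer to the coordinates after $v$, and put $b=\Theta_{\mathrm{fp}}u=(b_v,b_w)$. Up to terms free of $u$, the log marginal density of $(u,v)$ under $N(0,\Theta^{-1})$ is
\[
-\tfrac12u'\Theta_{\mathrm{pp}}u-v'b_v+\tfrac12(b_w+\Theta_{wv}v)'\Theta_{ww}^{-1}(b_w+\Theta_{wv}v).
\]
Here $\|v\|\le e^{L/2}$ and $\|b\|\le e^{3L/2}$, and on this range the gradient in $b$ has norm at most $e^{3L}$. A uniform bound on log ratios is preserved by averaging densities. Therefore
\[
\rho_t(u,\bar u)\le\sup_\Theta\big\{\tfrac12|u'\Theta_{\mathrm{pp}}u-\bar u'\Theta_{\mathrm{pp}}\bar u|+e^{3L}\|\Theta_{\mathrm{fp}}(u-\bar u)\|\big\}.
\]
The functional $\Theta\mapsto u'\Theta_{\mathrm{pp}}u$ lies in the ball of radius $e^L$ in the dual of $(\mathbb L,\|\cdot\|)$. The projection of $u$ on $E_t$ lies in a ball of radius $e^{L/2}$. Partition the first ball into Borel sets of diameter at most $e^{-3L}$, and the second into Borel sets of diameter at most $e^{-6L}$. Both dimensions are at most $L^5$, so this can be done with at most $\exp(CL^6)$ pairs of sets. The pairs divide the bounded sequences of length $t$ into cells. By \eqref{rank}, each cell has $\rho_t$-diameter at most $3e^{-2L}\le e^{-L}$.

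\medskip
{\it Step 3: the tracker.} Choose a representative in each nonempty cell. The tracker stores the index of a representative $\hat u_t$ of length $t$, starting from the empty sequence. It issues $\hat q_t(y)=q_\cP(\hat u_t,y)/q_\cP(\hat u_t)$. It then lets $\hat u_{t+1}$ be the representative of the cell containing $(\hat u_t,y_t)$, with $y_t$ replaced by zero if it is not bounded. At the end it returns $\hat\ell=\log q_\cP(\hat u_n)$.

Appending the same bounded observation to two sequences does not increase their distance. For bounded data, induction thus gives $\rho_t\{\hat u_t,(y_0,\dots,y_{t-1})\}\le te^{-L}$. Hence $\hat\ell$ has error at most $ne^{-L}$. Each $\log\hat q_t(y_t)$ differs from the log conditional density under $q_\cP$ by at most $2ne^{-L}$. Since $2n^2e^{-L}\le1/2$, the proof is complete. \hfill$\Box$

\bigskip
For Theorem 4 we need to turn a bound on a divergence into a tail bound.

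\begin{lem}
Let $p$ and $q$ be the densities of $N(\mu,\Sigma)$ and $N(0,\Theta^{-1})$, and let $k=\KL(p\|q)$. If $Y\sim p$ and $u\ge2$, then $\log\{p(Y)/q(Y)\}\le12u(1+k)$ with probability at least $1-e^{-u}$.
\end{lem}

\noindent{\it Proof.}
Put $\Gamma=\Sigma^{1/2}\Theta\Sigma^{1/2}$ and $b=\Sigma^{-1/2}\mu$. Then $2k=b'\Gamma b+\sum_i(\nu_i-1-\log\nu_i)$, where the $\nu_i$ are the eigenvalues of $\Gamma$. Let $s$ be the Frobenius norm of $\Gamma-I$. The inequality $\nu-1-\log\nu\ge(\nu-1)^2/(2\max\{1,\nu\})$ gives $s^2\le4k(1+s)$, and so $s\le1+4k$.

The log ratio is a quadratic polynomial in a standard normal vector. Its mean is $k$, and its variance is
\[
s^2/2+\|\Gamma b\|^2\le s^2/2+2k(1+s)\le(1+4k)^2 .
\]
For such a polynomial, the $L^u$ norm is at most $u-1$ times the $L^2$ norm (Janson, 1997, Theorem 5.10). Apply this to the centered log ratio and use Markov's inequality. The log ratio exceeds $k+eu(1+4k)$ with probability at most $e^{-u}$. \hfill$\Box$

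\pf{Proof of Theorem 4.}
The forecaster runs at most $CB(\log T)^2$ trackers, each for a partition with at most $L$ bands. It also stores the drawn bands, the sets $\cF_n$, and $K$ weights that are multiples of $1/(KT)$. By Theorem 3 the total is at most $CBL^6(\log T)^2\le BL^8\le M$ bits.

\medskip
{\it Step 1: a good event.} Put $u=3\log T$. By \eqref{mom}, with probability at least $1-1/T$,
\begin{equation}\label{bdd}
\|x_t\|\le e^{C_0\lambda}\quad\text{and}\quad\|y_t\|^2\le e^L/T\qquad\text{for all }t\le T .
\end{equation}
On this event, replacing $\Omega\in\mathcal K_J$ by the nearest point of $\mathcal N_J$ changes $\log\varphi_\Omega(\tilde Y_J)$ by at most $e^{-2L}/2+nme^{-2L}\le1$. So, in every window,
\begin{equation}\label{net}
\log\varphi_\Omega(\tilde Y_J)\le\log q_J(\tilde Y_J)+L^5\qquad\text{for all }J\text{ and all }\Omega\in\mathcal K_J .
\end{equation}

Fix a window $I$ of length $n$. Condition on $x_1$ and on all noise variables before $I$, and suppose that the state $x$ at the start of $I$ obeys the bound in \eqref{bdd}. Then $Y$ has the density $p^\circ$ of $P_x$. The function $p^*(Y)=\prod_{t\in I}p_t(y_t)$ is another probability density in $Y$. By Markov's inequality, $\log(p^*/p^\circ)\le u$ except with probability $e^{-u}$. By Lemma 2, Theorem 2 applies to $\cP(\mathcal I_n)$. By Lemma 4, $\log(p^\circ/\prod_J\varphi_{\Omega_J})\le12u(1+L^4)\le L^5$ except with probability $e^{-u}$. Together with \eqref{net}, these bounds give
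\begin{equation}\label{whit}
\log p^*(Y)-\log q_{\cP(\mathcal I_n)}(Y)\le2L^6 .
\end{equation}

Next let $J$ be a regular splittable band. It is contained in a member of $\cP(\mathcal I_n)$. Splitting down to $J$ adds at most $\log_2n$ bands, all regular, so Theorem 2 applies to a partition that contains $J$. Let $p_J^\circ$ be the conditional density of $\tilde Y_J$. Taking marginals does not increase a divergence, so $\KL(p_J^\circ\|\varphi_{\Omega_J})\le L^4$. Write
\[
\Delta_J=\log\frac{q_{J_1}q_{J_2}}{p_J^\circ}+\log\frac{p_J^\circ}{\varphi_{\Omega_J}}+\log\frac{\varphi_{\Omega_J}}{q_J}.
\]
We bound these three terms by Markov's inequality, Lemma 4 and \eqref{net}, respectively. Except with probability $2e^{-u}$, on the event \eqref{bdd},
\begin{equation}\label{null}
\Delta_J\le u+2L^5\le3L^5 .
\end{equation}

There are fewer than $T$ windows, and at most $T\log_2T$ pairs of a window and a splittable band. Let $\mathcal E$ be the event that \eqref{bdd} holds, that \eqref{whit} holds in every window, and that \eqref{null} holds in every window for every regular splittable band. Then $P(\mathcal E^c)\le C/T$. The event $\mathcal E$ does not involve the random draws in (S2). In Steps 2 and 3 we fix a realization of the model in $\mathcal E$.

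\medskip
{\it Step 2: few windows are bad.} Theorem 3 gives $|\hat\Delta_J-\Delta_J|\le1$ for every drawn band. By \eqref{null}, no regular band passes the threshold in (S3). By Lemma 2, we therefore always have $\cF_n\subset\mathcal I_n$, and the cap in (S3) is never reached.

Call a window of length $n$ \emph{bad} if $\Delta_J>3L^5+2$ for some $J\in\mathcal I_n\setminus\cF_n$, where $\cF_n$ is the set in force during the window. Given the realization, whether a window is bad is determined by the earlier draws. In a bad window, such a band $J$ is drawn with conditional probability at least $\min\{1,B/\min(n,13\tau)\}$, by Lemma 2. If it is drawn, then $\cF_n$ grows, and this can happen fewer than $L$ times. The expected number of bad windows of length $n$ is thus at most
\begin{equation}\label{count}
L\{1+\min(n,13\tau)/B\}.
\end{equation}
A window of length two has no splittable band and is never bad.

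\medskip
{\it Step 3: the other windows are cheap.} Let $I$ be a window of length $n$ that is not bad. Splitting one band $J$ adds $\Delta_J$ to $\log q_\cP$, so
\[
\log q_{\cP(\mathcal I_n)}(Y)-\log q_{\cP(\cF_n)}(Y)=\sum_{J\in\mathcal I_n\setminus\cF_n}\Delta_J\le L(3L^5+2).
\]
The weights in (S4) satisfy $\pi_{t,n}\ge1/(KT)$ and $\pi_{t+1,n}\ge(1-1/T)\pi_{t,n}\hat q_{t,n}(y_t)/\hat p_t(y_t)$. Multiplying the second inequality over $t\in I$ gives
\[
\sum_{t\in I}\log\frac{\hat q_{t,n}(y_t)}{\hat p_t(y_t)}\le\log(KT)+2 .
\]
Combining the last two displays with \eqref{whit} and Theorem 3, we obtain
\begin{equation}\label{window}
\sum_{t\in I}\log\frac{p_t(y_t)}{\hat p_t(y_t)}\le7L^6 .
\end{equation}

Choose a power of two $N\in[2,T]$. Start from the windows of length $N$, and bisect bad windows until none is left. This partitions $\{1,\dots,T\}$ into windows that satisfy \eqref{window}. Their number is at most $T/N$ plus the number of bad windows of length at most $N$. By \eqref{count}, the contribution of $\mathcal E$ to $\Reg_T$ is at most
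\begin{equation}\label{total}
7L^6\Big[\frac TN+L\log_2T\Big\{1+\frac{13\min(N,\tau)}B\Big\}\Big].
\end{equation}

\medskip
{\it Step 4: conclusion.} We always have $\hat p_t\ge\hat q_{t,1}/(KT)$ and $S_t\succeq V\succeq\kappa^{-1}I$. Hence $\log\{p_t(y_t)/\hat p_t(y_t)\}\le L^2+e^{-L}\|y_t\|^2$. By \eqref{mom} and $P(\mathcal E^c)\le C/T$, the complement of $\mathcal E$ contributes at most $CL^2$ to $\Reg_T$.

In \eqref{total}, take first $N=T$, and then the largest power of two not exceeding $\min\{T,\sqrt{TB}\}$. The better of the two choices gives
\[
\Reg_T\le CL^7(\log T)\big(1+\min\{\tau/B,\sqrt{T/B}\}\big).
\]
Since $B\ge M/(2L^8)$ and $\log T\le L/c_0$, the theorem follows. \hfill$\Box$

\pf{Proof of Corollary 1.}
The upper bounds follow from Theorem 4 and Lemma 1. By Lemma 1, it suffices to prove the lower bound for $\Err_T$.

Suppose $\cR\ge c_1\log T$. Extend the models of Theorem 1 by $d-2$ zero states and $m-1$ independent standard normal outputs. The only possible new roots are the origin and the reciprocals of the eigenvalues of $A$, so the models belong to $\mathcal M(d,m,\kappa,\tau)$. The new outputs act as extra randomization for a forecaster of the first coordinate, and Theorem 1 applies.

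Suppose instead that $\cR<c_1\log T$. Take two models with $A,G,W,\Pi$ equal to zero, $V=I$ and $H\bar x=\pm e$, where $e$ is a unit vector. Their only root is the origin. The first period alone shows that the average of $\Err_T$ over the two models is at least $1/2$. \hfill$\Box$

\pf{Proof of Corollary 2.}
The regret in the corollary equals $\sum_t\E\|\hat y_t-\mu_t\|^2$. Each $\mu_t$ is normal with $\E\|\mu_t\|^2\le\kappa$. So there is a radius $b=C(\kappa\log T)^{1/2}\ge\kappa^{1/2}$ such that $\E\|\mu_t\|^21_{\{\|\mu_t\|>b\}}\le\kappa/T$. Take the point forecast that Lemma 1 associates with SMA, let $\delta_t$ be its normalized error, and project it on the ball of radius $b$.

If $\|\mu_t\|\le b$, then $\|S_t\|\le\kappa$ shows that the squared error after projection is at most $4b^2\min\{1,\delta_t^2\}$. Otherwise it is at most $4\|\mu_t\|^2$. The upper bound now follows from Theorem 4. For the models of Theorem 1 we have $S_t\ge1$ and $\E y_t^2\le2$, so their regret is at least $\Err_T$. \hfill$\Box$

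\bigskip
\centerline{\bf\large REFERENCES}

\begin{itemize}
\item[] S. Boucheron, G. Lugosi and P. Massart (2013). {\it Concentration Inequalities}. Oxford Univ.\ Press.

\item[] M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. {\it Proc.\ STOC}.

\item[] T.-C. F. Cheng, C.-K. Ing and S.-H. Yu (2015). Toward optimal model averaging in regression models with time series errors. {\it J. Economet.} {\bf 189} 321--334.

\item[] Y. Dagan and O. Shamir (2018). Detecting correlations with little memory and communication. {\it Proc.\ COLT}.

\item[] U. Ghai, H. Lee, K. Singh, C. Zhang and Y. Zhang (2020). No-regret prediction in marginally stable systems. {\it Proc.\ COLT}. arXiv:2002.02064.

\item[] L. Greengard and V. Rokhlin (1987). A fast algorithm for particle simulations. {\it J. Comput.\ Phys.} {\bf 73} 325--348.

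\item[] E. Hazan, H. Lee, K. Singh, C. Zhang and Y. Zhang (2018). Spectral filtering for general linear dynamical systems. {\it Proc.\ NeurIPS}. arXiv:1802.03981.

\item[] E. Hazan, K. Singh and C. Zhang (2017). Learning linear dynamical systems via spectral filtering. {\it Proc.\ NeurIPS}. arXiv:1711.00946.

\item[] M. E. Hellman and T. M. Cover (1970). Learning with finite memory. {\it Ann.\ Math.\ Statist.} {\bf 41} 765--782.

\item[] M. Herbster and M. K. Warmuth (1998). Tracking the best expert. {\it Machine Learning} {\bf 32} 151--178.

\item[] S. Janson (1997). {\it Gaussian Hilbert Spaces}. Cambridge Univ.\ Press.

\item[] M. Kozdoba, J. Marecek, T. Tchrakian and S. Mannor (2019). On-line learning of linear dynamical systems: exponential forgetting in Kalman filters. {\it Proc.\ AAAI}. arXiv:1809.05870.

\item[] T. L. Lai and Z. Ying (1991). Recursive identification and adaptive prediction in linear stochastic systems. {\it SIAM J. Control Optim.} {\bf 29} 1061--1090.

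\item[] H. Lee (2022). Improved rates for prediction and identification of partially observed linear dynamical systems. {\it Proc.\ ALT}. arXiv:2011.10006.

\item[] A. Marsden and E. Hazan (2026). The power of second order methods for sequence preconditioning. arXiv:2605.08390.

\item[] D. J. Newman (1964). Rational approximation to $|x|$. {\it Michigan Math.\ J.} {\bf 11} 11--14.

\item[] C.-F. Pai and Y. Zheng (2026). Online nonstochastic prediction: logarithmic regret via predictive online least squares. arXiv:2605.04364.

\item[] R. Pintelon, J. Schoukens and G. Vandersteen (1997). Frequency domain system identification using arbitrary signals. {\it IEEE Trans.\ Automatic Control} {\bf 42} 1717--1720.

\item[] J. Qian and Y. Zheng (2025). Model-free online learning for the Kalman filter: forgetting factor and logarithmic regret. Preprint.

\item[] Y. Ran-Milo, A. Assos and E. Hazan (2026). A memory efficient unified algorithm for online learning of linear dynamical systems. arXiv:2607.02050.

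\item[] P. Rashidinejad, J. Jiao and S. Russell (2020). SLIP: learning to predict in unknown dynamical systems with long-term memory. {\it Proc.\ NeurIPS}. arXiv:2010.05899.

\item[] R. Raz (2016). Fast learning requires good memory: a time-space lower bound for parity learning. {\it Proc.\ FOCS}.

\item[] J. Schoukens, G. Vandersteen, K. Barb\'e and R. Pintelon (2009). Nonparametric preprocessing in system identification: a powerful tool. {\it European J. Control} {\bf 15} 260--274.

\item[] O. Shamir (2014). Fundamental limits of online and distributed algorithms for statistical learning and estimation. {\it Proc.\ NeurIPS}.

\item[] J. Steinhardt and J. Duchi (2015). Minimax rates for memory-bounded sparse linear regression. {\it Proc.\ COLT}.

\item[] A. Tsiamis and G. J. Pappas (2023). Online learning of the Kalman filter with logarithmic regret. {\it IEEE Trans.\ Automatic Control} {\bf 68} 2774--2789. arXiv:2002.05141.
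\end{itemize}

\end{document}
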